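\documentclass[11pt,reqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}

\title{A short proof of the limit law for Pemantle's min-plus tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unit masses sit at the leaves of a binary tree of depth $N$, and every other
vertex passes on the sum or the minimum of its two inputs according to a fair
coin. Auffinger and Cable showed that the logarithm of the mass at the root,
divided by $\sqrt{\pi^2N/3}$, converges in law to $\mathrm{Beta}(2,1)$. We give
a short elementary proof, which also yields a rate of convergence. The recursion
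does not increase the uniform distance between distribution functions, and this
lets a single triangular law supply both the upper and the lower bound.
\end{abstract}

\section{Introduction and main results}

Take a complete binary tree with $N\ge1$ levels and give each leaf the value $1$.
Each remaining vertex tosses its own fair coin, and accordingly receives either
the sum or the minimum of the values of its two children. Call the value at the
root $X_N$. Thus $X_1=1$ and, with $X_N'$ an independent copy of $X_N$,
\[
X_{N+1}\overset{d}{=}
\begin{cases}
X_N+X_N' &\text{with probability } 1/2,\\
\min(X_N,X_N') &\text{with probability } 1/2.
\end{cases}
\]
In 2017 Pemantle asked how fast $X_N$ grows. The same random variable is the
distance between the two terminals of the critical series-parallel graph of
Hambly and Jordan \cite{HJ}, and it helped to motivate the hipster random walks
of \cite{Hipster}.

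Auffinger and Cable \cite{AC} answered the question with the two limits below.
The purpose of this paper is to prove them simply. The error bound in Theorem
\ref{thm:main} is a by-product.

\begin{theorem}\label{thm:main}
Let $c=\pi^2/3$. For every real $t$,
\[
\lim_{N\to\infty}\PP\left(\frac{\log X_N}{\sqrt{cN}}\le t\right)=
\begin{cases}
0 &\text{if } t\le0,\\
t^2 &\text{if } 0\le t\le1,\\
1 &\text{if } t\ge1.
\end{cases}
\]
Moreover, the probability differs from its limit by $O(N^{-1/6})$, uniformly
in $t$.
\end{theorem}

\begin{corollary}\label{cor:mean}
We have
$\displaystyle\lim_{N\to\infty}\frac{\EE\log X_N}{\sqrt N}=\frac{2\pi}{3\sqrt3}$.
\end{corollary}

The proof works with the recurrence satisfied by
\[
F_N(y)=\PP(\log X_N\le y).
\]
Given a distribution function $F$ on $\RR$, let $Y,Y'$ be independent with law
$F$, and put
\begin{align}
TF(y)&=\tfrac12\bigl(2F(y)-F(y)^2\bigr)
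       +\tfrac12\,\PP\bigl(e^Y+e^{Y'}\le e^y\bigr)\label{eq:T1}\\
     &=F(y)-\tfrac12\,\PP\bigl(Y\le y,\ Y'\le y,\ e^Y+e^{Y'}>e^y\bigr).
       \label{eq:T2}
\end{align}
The two terms in \eqref{eq:T1} correspond to the minimum and the sum, so
\[
F_{N+1}=TF_N,\qquad F_1=\mathbf 1_{[0,\infty)}.
\]
Note that $T$ commutes with translations in $y$.

Our strategy rests on the fact that $T$ never enlarges an additive error (Lemma
\ref{lem:contraction}). A comparison sequence therefore needs to satisfy the
recurrence only up to errors of either sign that are summable in $N$. We take the
limiting density $2u\mathbf 1_{[0,1]}(u)$, replace its jump at $u=1$ by a steep
segment, and dilate the resulting triangle by $\sqrt{cN}$. Up to the summable
error $O(N^{-3/2})$, this gives a subsolution of the recurrence everywhere, and a
solution to the left of the apex (Lemma \ref{lem:triangle}). The first property
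bounds $X_N$ from above. The second bounds it from below, because little mass
lies to the right of the apex.

We close with a comparison to the earlier proofs. Auffinger and Cable use the
monotonicity of $T$ and construct separate upper and lower barriers that satisfy
exact inequalities. This takes several matched regimes, numerical checks for
small masses, and an infinite sequence of adjustments to the constant in the
lower barrier. Morfe \cite{Morfe} found a more conceptual proof, which covers a
large class of recursions and arbitrary leaf values. He shows that the rescaled
$F_N$ converge to the solution of a Hamilton--Jacobi equation, using an extension
of the Barles--Souganidis theorem \cite{BS} and uniqueness results for
discontinuous viscosity solutions. Both limit theorems are stated without a rate.
Explicit barriers were also used by Chen, Duquesne and Shi \cite{CDS} for related
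recursions that grow on the scale $N^{1/3}$. The proof below uses none of these
results, and needs only calculus.

\subsection{Acknowledgments}
Several ingredients come from earlier work. Comparing with a time-shifted
quadratic profile, modified near its upper end, is the idea of \cite{AC}. That
paper also computes the partial derivatives of the recurrence and observes that
they are nonnegative. Lemma \ref{lem:contraction} reflects the further fact that
they sum to one. It is an instance of the principle of Crandall and Tartar
\cite{CT} that order-preserving maps which commute with constants are
nonexpansive. Adding up one-step errors of such a map is standard in numerical
analysis, and recursions of this kind were treated as monotone schemes for
distribution functions by Addario-Berry, Beckman and Lin \cite{ABL}. Lemma
\ref{lem:step} is a quantitative form of the leading term in Morfe's consistency
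expansion \cite{Morfe}. The proof of Corollary \ref{cor:mean} uses an exponential
tail, as in \cite{AC}, and moves it at constant speed, as is done with other
profiles in \cite{DHLZ}.

\section{Upper bound for $X_N$}

Fix $0<\delta\le1/2$ and set
\[
r=\sqrt{1-\delta},\qquad m=\lceil 64\,\delta^{-4}\rceil .
\]
Let $\varphi$ vanish outside $[0,1/r]$ and interpolate linearly between the three
points
\[
(0,0),\qquad (r,2r),\qquad (1/r,0).
\]
This triangle has area $1$, so $\varphi$ is a probability density. It is
supported in $[0,\sqrt2]$, bounded by $2$, and $(2/\delta)$-Lipschitz, since its
nonzero slopes are $2$ and $-2r^2/\delta$. Its distribution function $\Phi$
equals $u^2$ on $[0,r]$. Our comparison sequence is
\[
G_n(y)=\Phi\bigl(y/\sqrt{cn}\bigr),\qquad n\ge1 .
\]
The aim of this section is the following bound.

\begin{proposition}\label{prop:upper}
For all $N\ge1$ and $y\in\RR$, we have $F_N(y)\ge G_{N+m}(y)-\delta$.
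\end{proposition}

We begin with two general facts about $T$.

\begin{lemma}\label{lem:contraction}
Any two distribution functions $F,G$ satisfy $\sup(TF-TG)\le\sup(F-G)$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\sup(F-G)$, which is nonnegative because $F-G$ vanishes at
infinity. We bound the two parts of \eqref{eq:T1} separately. For the minimum,
\[
(2F-F^2)-(2G-G^2)=(F-G)(2-F-G)\le\varepsilon\,(2-F-G).
\]
For the sum, let $A(x)=F(\log x)$ and $B(x)=G(\log x)$, with $A(0)=B(0)=0$. The
convolution $A*B(x)=\int_{(0,x]}A(x-z)\,dB(z)$ is the distribution function of an
independent sum, so $A*B=B*A$. Hence, at $x=e^y$,
\[
A*A(x)-B*B(x)=\int_{(0,x]}(A-B)(x-z)\,d(A+B)(z)
\le\varepsilon\,\bigl(F(y)+G(y)\bigr).
\]
Adding the two bounds gives $2TF(y)-2TG(y)\le2\varepsilon$.
\end{proof}

The second fact is the source of the constant $c$.

\begin{lemma}\label{lem:step}
Suppose $G$ has a density $g$ that is bounded by $M$ and $M'$-Lipschitz. Then for
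all $y$,
\[
\Bigl|G(y)-TG(y)-\frac c4\,g(y)^2\Bigr|\le2MM'.
\]
\end{lemma}

\begin{proof}
Let $D=\{(a,b)\in(0,\infty)^2: e^{-a}+e^{-b}>1\}$. For any $G$ with a density
$g$, substituting $Y=y-a$ and $Y'=y-b$ in \eqref{eq:T2} gives
\begin{equation}\label{eq:D}
G(y)-TG(y)=\frac12\iint_D g(y-a)\,g(y-b)\,da\,db .
\end{equation}
The section of $D$ at $a$ has length $-\log(1-e^{-a})=\sum_{k\ge1}e^{-ka}/k$.
Integrating term by term,
\[
\iint_D da\,db=\sum_{k\ge1}\frac1{k^2}=\frac c2,\qquad
\iint_D a\,da\,db=\iint_D b\,da\,db=\sum_{k\ge1}\frac1{k^3}<2 .
\]
The lemma follows, since the integrand in \eqref{eq:D} differs from $g(y)^2$ by
at most $MM'(a+b)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Put $\varepsilon_n=4\delta^{-1}n^{-3/2}$. We chose $m$ so that
\begin{equation}\label{eq:sum}
\sum_{n>m}\varepsilon_n\le\frac{8}{\delta\sqrt m}\le\delta .
\end{equation}

\begin{lemma}\label{lem:triangle}
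For every $n\ge1$,
\begin{align}
TG_n(y)&\ge G_{n+1}(y)-\varepsilon_n\qquad\text{for all } y\in\RR,\label{eq:sub}\\
TG_n(y)&\le G_{n+1}(y)+\varepsilon_n\qquad\text{for } y\le r\sqrt{cn}.
\label{eq:super}
\end{align}
\end{lemma}

\begin{proof}
Write $u=y/\sqrt{cn}$. The density of $G_n$ at $y$ is $\varphi(u)/\sqrt{cn}$.
Lemma \ref{lem:step}, with $M=2/\sqrt{cn}$ and $M'=2/(\delta cn)$, gives
\begin{equation}\label{eq:space}
\Bigl|G_n(y)-TG_n(y)-\frac{\varphi(u)^2}{4n}\Bigr|
\le\frac{8}{\delta(cn)^{3/2}}\le\frac{\varepsilon_n}2 .
\end{equation}
Next, $G_{n+1}(y)=\Phi(u-hu)$, where $h=1-(1+1/n)^{-1/2}$ satisfies
$0\le\frac1{2n}-h\le\frac3{8n^2}$. For $0\le u\le2$, Taylor's formula gives
\begin{equation}\label{eq:time}
\Bigl|G_n(y)-G_{n+1}(y)-\frac{u\varphi(u)}{2n}\Bigr|
\le\frac{(hu)^2}{\delta}+\frac{3u\varphi(u)}{8n^2}
\le\frac{2}{\delta n^2}\le\frac{\varepsilon_n}2 .
\end{equation}
For all other $u$ the left side of \eqref{eq:time} is zero, because $\varphi$ is
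supported in $[0,\sqrt2]$ and $1-h\ge1/\sqrt2$. Combining \eqref{eq:space} and
\eqref{eq:time},
\[
\Bigl|TG_n(y)-G_{n+1}(y)-\frac{\varphi(u)\bigl(2u-\varphi(u)\bigr)}{4n}\Bigr|
\le\varepsilon_n .
\]
By the definition of $\varphi$, the product $\varphi(u)(2u-\varphi(u))$ is
nonnegative for all $u$ and is zero for $u\le r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\alpha_N=\sup(G_{N+m}-F_N)$. Then $\alpha_1=0$, since $G_{m+1}$ vanishes on
$(-\infty,0]$. With $n=N+m$, inequality \eqref{eq:sub} and Lemma
\ref{lem:contraction} give
\[
G_{n+1}-F_{N+1}\le TG_n-TF_N+\varepsilon_n\le\alpha_N+\varepsilon_n .
\]
Thus $\alpha_{N+1}\le\alpha_N+\varepsilon_{N+m}$, and \eqref{eq:sum} yields
$\alpha_N\le\delta$ for all $N$.
\end{proof}

\section{Lower bound}

After a translation, the same sequence $G_n$ bounds $F_N$ from the other side.
Let $L=\sqrt{2c(m+1)}$.

\begin{proposition}\label{prop:lower}
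For all $N\ge1$ and $y\in\RR$, we have $F_N(y)\le G_{N+m}(y+L)+3\delta$.
\end{proposition}

\begin{proof}
Put $H_N(y)=F_N(y-L)$, so that $H_{N+1}=TH_N$, and let
$\beta_N=\sup(H_N-G_{N+m})$. Then $\beta_1=0$, since
$H_1=\mathbf 1_{[L,\infty)}$ and $G_{m+1}(L)=\Phi(\sqrt2)=1$.

Let $n=N+m$. If $y\le r\sqrt{cn}$, then \eqref{eq:super} and Lemma
\ref{lem:contraction} give
\[
H_{N+1}(y)-G_{n+1}(y)\le TH_N(y)-TG_n(y)+\varepsilon_n\le\beta_N+\varepsilon_n .
\]
If $y>r\sqrt{cn}$, it is enough to use $H_{N+1}\le1$:
\[
H_{N+1}(y)-G_{n+1}(y)\le1-G_{n+1}\bigl(r\sqrt{cn}\bigr)
=1-\frac{(1-\delta)n}{n+1}\le\delta+\frac1{n+1}\le2\delta .
\]
Thus $\beta_{N+1}\le\max(\beta_N,2\delta)+\varepsilon_{N+m}$, and \eqref{eq:sum}
yields $\beta_N\le3\delta$ for all $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\le t\le1$. At $y=t\sqrt{cN}$, Propositions \ref{prop:upper} and
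\ref{prop:lower} read
\[
\Phi\left(\frac{t\sqrt N}{\sqrt{N+m}}\right)-\delta
\le F_N\bigl(t\sqrt{cN}\bigr)
\le\Phi\left(\frac{t\sqrt N+\sqrt{2(m+1)}}{\sqrt{N+m}}\right)+3\delta .
\]
Both arguments of $\Phi$ are within $2\sqrt{m/N}$ of $t$, and $\Phi$ is
$2$-Lipschitz. Also $|\Phi(t)-t^2|\le\delta$, since the two numbers agree for
$t\le r$ and both lie in $[1-\delta,1]$ otherwise. Therefore
\[
\bigl|F_N\bigl(t\sqrt{cN}\bigr)-t^2\bigr|\le4\delta+4\sqrt{m/N}.
\]
This holds for all $N\ge1$ and $\delta\in(0,1/2]$, with
$m=\lceil64\,\delta^{-4}\rceil$. The choice $\delta=\frac12N^{-1/6}$ makes the
right side $O(N^{-1/6})$. Finally, $F_N(t\sqrt{cN})$ is zero for $t<0$, and lies
between $F_N(\sqrt{cN})$ and $1$ for $t>1$.
\end{proof}

For the expectation we also need a tail bound.

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Let $\kappa=\frac12\iint_De^{(a+b)/2}\,da\,db$. This is finite, because
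$\min(a,b)<\log2$ on $D$ and
$\iint_De^{a/2}\,da\,db=\sum_{k\ge1}\frac1{k(k-1/2)}$.

For $0<s\le1/2$, let $W(y)=\max(1-e^{-sy},0)$. Its density is at most $se^{-sy}$
on all of $\RR$. By \eqref{eq:D}, for $y\ge0$,
\[
1-TW(y)\le e^{-sy}+\kappa s^2e^{-2sy}\le(1+\kappa s^2)e^{-sy}
\le e^{-s(y-\kappa s)} .
\]
Hence $TW(y)\ge W(y-\kappa s)$ for all $y$. Since $F_1\ge W$, Lemma
\ref{lem:contraction} and induction give $F_N(y)\ge W(y-\kappa sN)$. Taking
$s=1/(2\sqrt N)$, we get
\[
\PP\bigl(\log X_N>t\sqrt N\bigr)\le e^{\kappa/4-t/2}.
\]
The nonnegative variables $\log X_N/\sqrt N$ are therefore uniformly integrable.
By Theorem \ref{thm:main}, their means converge to
$\sqrt c\int_0^12t^2\,dt=2\pi/(3\sqrt3)$.
\end{proof}

\section{Other cases and some questions}

\subsection{Random masses at the leaves}

Auffinger and Cable asked what happens when the leaves carry random masses, and
Morfe \cite{Morfe} answered this. For positive masses his answer also follows at
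once from Lemma \ref{lem:contraction}.

\begin{theorem}
The limit in Theorem \ref{thm:main} is unchanged if the leaf values are i.i.d.\
with any law on $(0,\infty)$, independent of the coins.
\end{theorem}

\begin{proof}
Let $\widetilde F_N$ be the distribution function of the logarithm of the new
root value, so that $\widetilde F_{N+1}=T\widetilde F_N$. Given $\eta>0$, choose
$R$ with $\widetilde F_1(-R)\le\eta$ and $\widetilde F_1(R)\ge1-\eta$. Then
\[
F_N(y-R)-\eta\le\widetilde F_N(y)\le F_N(y+R)+\eta\qquad\text{for all } y
\]
holds for $N=1$, and so for every $N$ by Lemma \ref{lem:contraction}. Put
$y=t\sqrt{cN}$, let $N\to\infty$ using Theorem \ref{thm:main}, and then let
$\eta\to0$.
\end{proof}

The argument suggests two questions.
\begin{enumerate}
\item[(a)] What is the true order of the error in Theorem \ref{thm:main}? We have
not tried to optimize the exponent $1/6$.
\item[(b)] The logarithm of the resistance of the critical series-parallel graph,
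divided by $N^{1/3}$, converges to an affine image of $\mathrm{Beta}(2,2)$
\cite{Morfe,CDS}. Can this too be proved with one explicit profile and summable
errors?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{ABL} L.~Addario-Berry, E.~Beckman and J.~Lin.
Asymmetric cooperative motion in one dimension.
\emph{Trans. Amer. Math. Soc.} 375 (2022), 2883--2913.

\bibitem{Hipster} L.~Addario-Berry, H.~Cairns, L.~Devroye, C.~Kerriou and
R.~Mitchell. Hipster random walks.
\emph{Probab. Theory Related Fields} 178 (2020), 437--473.

\bibitem{AC} A.~Auffinger and D.~Cable.
Pemantle's min-plus binary tree. arXiv:1709.07849 (2017).

\bibitem{BS} G.~Barles and P.~E.~Souganidis.
Convergence of approximation schemes for fully nonlinear second order equations.
\emph{Asymptotic Anal.} 4 (1991), 271--283.

\bibitem{CDS} X.~Chen, T.~Duquesne and Z.~Shi.
Hipster random walks, random series-parallel graphs and random homogeneous
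systems. arXiv:2511.16880 (2025).

\bibitem{CT} M.~G.~Crandall and L.~Tartar.
Some relations between nonexpansive and order preserving mappings.
\emph{Proc. Amer. Math. Soc.} 78 (1980), 385--390.

\bibitem{DHLZ} R.~Ding, Z.~He, Y.~Liang and Y.~Zheng.
Distance and resistance on random series-parallel graphs: logarithmic speeds and
near-critical asymptotics. arXiv:2609.23802 (2026).

\bibitem{HJ} B.~M.~Hambly and J.~Jordan.
A random hierarchical lattice: the series-parallel graph and its properties.
\emph{Adv. in Appl. Probab.} 36 (2004), 824--838.

\bibitem{Morfe} P.~S.~Morfe.
Analysis of a class of recursive distributional equations including the
resistance of the series-parallel graph. arXiv:2511.11036 (2025).

\end{thebibliography}

\end{document}
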